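\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\bsf{{\boldsymbol{f}}}
\def\fraka{\mathfrak{a}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title{Bockstein homomorphisms and the Frobenius action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh and Walther showed that, given an ideal $\fraka$ of $R=\ZZ[x_1,\dots,x_n]$, the Bockstein homomorphism $H^k_\fraka(R/pR)\to H^{k+1}_\fraka(R/pR)$ can be nonzero for only finitely many primes $p$. We give a short proof of their theorem, with the same criterion on $p$. Once rational exponents are allowed, the Bockstein homomorphism commutes with Frobenius, and each cohomology class is a Frobenius iterate of a class with simple poles.
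\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider an ideal $\fraka=(f_1,\dots,f_t)$ of the ring $R=\ZZ[x_1,\dots,x_n]$, and a prime integer $p$. The exact sequence
\[
\CD
0@>>>R/pR@>p>>R/p^2R@>>>R/pR@>>>0
\endCD
\]
has connecting maps in local cohomology,
\[
\beta\colon H^k_\fraka(R/pR)\to H^{k+1}_\fraka(R/pR)\,,
\]
known as \emph{Bockstein homomorphisms}. Singh and Walther \cite[Theorem~3.1]{SW} proved that $\beta$ vanishes unless the Koszul cohomology module $H^{k+1}(\bsf;R)$ has $p$-torsion, and hence that it vanishes for almost all $p$. We give a simpler proof of this result, Theorem~\ref{thm:main}.

The theorem arose from Lyubeznik's question \cite[Remark~3.7]{Ly} of whether local cohomology modules of regular rings have finitely many associated primes. Singh \cite{Si} had found a hypersurface over $\ZZ$ with a local cohomology module containing $p$-torsion for every $p$, and the problem was to exclude such behavior for polynomial rings. Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ} later answered the question affirmatively for smooth $\ZZ$-algebras; Ma \cite{Ma} has recently answered it negatively for ramified regular local rings.

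We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{SW} applies the flat endomorphism $\psi$ with $\psi(x_i)=x_i^p$, and computes local cohomology modulo $p$ from the Koszul complexes on the sequences $\psi^e(\bsf)$. In $R$, these sequences usually generate ideals whose radicals differ from that of $\fraka$. The proof therefore depends on a comparison of Bockstein homomorphisms for different ideals, \cite[Lemma~2.4]{SW}, which is obtained from a diagram of long exact sequences. The second proof, \cite[Theorem~3.1]{BBLSZ}, reaches the stronger conclusion that $H^{k+1}_\fraka(R)$ has no $p$-torsion; we do not reprove that here. It uses $\mathcal D$-modules and $\mathcal F$-modules, specifically the generation theorem \cite[Corollary~4.4]{ABL}, which in turn rests on Frobenius descent and a finite length theorem.

The proof below uses neither a lift of Frobenius nor differential operators, and the ideal is never changed, so that no comparison lemma is required. Writing $F$ for the Frobenius action, a single polynomial identity gives
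\[
\beta F^2=F\beta F\,.
\]
After adjoining roots of the variables, $F$ is invertible. This has two effects: the formula becomes $\beta F=F\beta$, and a power of $F^{-1}$ carries any class to one with simple poles, where the hypothesis on Koszul cohomology applies directly.

The idea of reducing to Koszul cohomology by means of Frobenius is due to Singh and Walther, and the freeness of our extension ring takes the place of the flatness of $\psi$. Adjoining roots of variables is a standard device in mixed characteristic, see for example \cite{BIM}. The displayed formula is also known in substance: $\beta F$ is the Witt vector Bockstein operation of Serre \cite{Se}, which commutes with Frobenius; for this identification in the setting of cosimplicial rings, see Petrov \cite[\S\,1.2]{Pe}. What appears to be new is that these observations suffice for the theorem. We prove the formula directly, and none of the works cited is used in the proof.

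Section~\ref{sec:preliminary} fixes notation and establishes the formula, and Section~\ref{sec:main} deduces the theorem. The examples in Section~\ref{sec:examples}, which are not needed for the proof, concern the relation $\beta F=F\beta$ over singular rings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bockstein homomorphisms and Frobenius}
\label{sec:preliminary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ be a commutative ring, not necessarily Noetherian, on which the prime integer $p$ is a nonzerodivisor. Let $\bsf=f_1,\dots,f_t$ generate an ideal $\fraka$, and set $f_I=\prod_{i\in I}f_i$ for $I\subseteq\{1,\dots,t\}$. The \v Cech complex on $\bsf$ and the Koszul complex on $\bsf^m=f_1^m,\dots,f_t^m$ are given by
\begin{align*}
\check C^k(\bsf;A)&=\bigoplus_{|I|=k}A_{f_I}\,, & (dv)_J&=\sum_{s=0}^k(-1)^s\,v_{J\setminus j_s}\,,\\
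K^k(\bsf^m;A)&=\bigoplus_{|I|=k}A\,, & (da)_J&=\sum_{s=0}^k(-1)^sf_{j_s}^m\,a_{J\setminus j_s}\,,
\end{align*}
where $J=\{j_0<\dots<j_k\}$. Their cohomology modules are denoted $H^k_\fraka(A)$ and $H^k(\bsf^m;A)$. For a Koszul cochain $a$, we write $a/\bsf^m$ for the \v Cech cochain with components $a_I/f_I^m$. The maps $a\mapsto a/\bsf^m$ commute with $d$ and, as usual, exhibit the \v Cech complex as the direct limit of the Koszul complexes. All of this applies equally to $A/pA$.

\begin{definition}
An element of $H^k_\fraka(A/pA)$ is the class $[v]$ of a cochain $v\in\check C^k(\bsf;A)$ for which $dv$ is divisible by $p$. The \emph{Bockstein homomorphism} and the \emph{Frobenius action} are given by
\[
\beta[v]=[(dv)/p]\qquad\text{ and }\qquad F[v]=[v^p]\,,
\]
where powers of cochains are taken componentwise.
\end{definition}

The first formula is the usual recipe for the connecting map described in the introduction. The second is induced by the Frobenius endomorphisms of the rings $(A/pA)_{f_I}$, which commute with $d$. If $A/pA$ is \emph{perfect}, meaning that its Frobenius endomorphism is bijective, then so are its localizations; in this case $F$ is bijective on the \v Cech complex of $A/pA$, and hence on its cohomology.

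\begin{example}
The maps $\beta$ and $F$ need not commute. Take the ring $A=\ZZ[x,y]/(xy-p)$ and the ideal $\fraka=xA$ from \cite[Example~4.1]{SW}. Since $y=p/x$ in $A_x$, we have $\beta F[y]=[p^{p-1}/x^p]=0$. On the other hand, $F\beta[y]=[1/x^p]$ is nonzero in $H^1_\fraka(A/pA)=\FF_p[x,1/x]/\FF_p[x]$.
\end{example}

They do, however, commute on the image of $F$:

\begin{lemma}
\label{lemma:commute}
One has $\beta F^2=F\beta F$ on $H^k_\fraka(A/pA)$. In particular, if $A/pA$ is perfect, then $\beta F=F\beta$.
\end{lemma}

\begin{proof}
Taking $p$-th powers is additive modulo $p$, so there is a polynomial $P\in\ZZ[T_0,\dots,T_k]$ with
\[
\sum_{s=0}^k(-1)^s\,T_s^p\ =\ \Big(\sum_{s=0}^k(-1)^s\,T_s\Big)^p+p\,P(T_0,\dots,T_k)\,.
\]
Given $v\in\check C^k(\bsf;A)$, let $P(v)$ be the $(k+1)$-cochain whose $J$-th component is $P(v_{J\setminus j_0},\dots,v_{J\setminus j_k})$. Then $d(v^p)=(dv)^p+pP(v)$. If $p$ divides $dv$, then $p^2$ divides $(dv)^p$, and therefore
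\[
\beta F[v]=[P(v)]\,.
\]
Since $P$ has integer coefficients, $P(v^p)\equiv P(v)^p$ modulo $p$. Using the last display for $v^p$ and for $v$, we obtain
\[
\beta F^2[v]=[P(v^p)]=[P(v)^p]=F\beta F[v]\,.
\]
When $A/pA$ is perfect, $F$ is surjective, and may be canceled on the right.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[Singh--Walther]
\label{thm:main}
Set $R=\ZZ[x_1,\dots,x_n]$, and let $\fraka$ be the ideal generated by elements $\bsf=f_1,\dots,f_t$ of $R$.

The Bockstein homomorphism $H^k_\fraka(R/pR)\to H^{k+1}_\fraka(R/pR)$ vanishes for each prime integer $p$ that is a nonzerodivisor on $H^{k+1}(\bsf;R)$.

Consequently, outside a finite set of primes $p$, it vanishes for every $k$.
\end{theorem}

The proof takes place in the following extension of $R$.

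\begin{notation}
\label{notation}
Let $A$ be the ring of polynomials in $x_1,\dots,x_n$ with integer coefficients and nonnegative \emph{rational} exponents. It is a free $R$-module, with basis the monomials whose exponents lie in $[0,1)$. For each prime $p$, the Frobenius endomorphism of $A/pA$ fixes coefficients and multiplies exponents by $p$, so $A/pA$ is perfect.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Koszul and \v Cech complexes of $A$ are direct sums of copies of those of $R$. Hence $p$ is a nonzerodivisor on $H^{k+1}(\bsf;A)$, and it suffices to show that $\beta(\eta)=0$ for each $\eta\in H^k_\fraka(A/pA)$.

For large $q=p^e$, the class $\eta$ is represented by $a/\bsf^q$, with $a$ a cocycle in $K^k(\bsf^q;A/pA)$. Taking $q$-th roots in the equations
\[
\sum_{s=0}^k(-1)^sf_{j_s}^q\,a_{J\setminus j_s}=0
\]
shows that $a^{1/q}$ is a cocycle in $K^k(\bsf;A/pA)$. Lift it to $b\in K^k(\bsf;A)$, and write $db=pc$. Then $c$ is a cocycle whose class in $H^{k+1}(\bsf;A)$ is killed by $p$, so $c=db'$ for some $b'$. Replacing $b$ by $b-pb'$, we may assume that $db=0$.

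The class $\xi=[b/\bsf]$ now satisfies $\beta(\xi)=0$ and $F^e(\xi)=\eta$. By Lemma~\ref{lemma:commute},
\[
\beta(\eta)=\beta F^e(\xi)=F^e\beta(\xi)=0\,.
\]

For the last assertion, the $\ZZ$-torsion submodule of the Noetherian $R$-module $\bigoplus_kH^k(\bsf;R)$ is finitely generated, and thus killed by an integer $N\ge1$. A prime that does not divide $N$ satisfies the hypothesis for every $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose a ring $S$ is a direct summand, as an $S$-module, of an extension ring $B$ such that $p$ is a nonzerodivisor on $B$ and $B/pB$ is perfect. For each finitely generated ideal $\fraka$ of $S$, the map $H^\bullet_\fraka(S/pS)\to H^\bullet_\fraka(B/pB)$ is injective and respects both $\beta$ and $F$. Lemma~\ref{lemma:commute} then gives $\beta F=F\beta$ on $H^\bullet_\fraka(S/pS)$. Such an extension exists in Example~\ref{example:SR}, but not in Example~\ref{example:hypersurface}.

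\begin{example}
\label{example:SR}
Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$, and let $S$ be its Stanley-Reisner ring over $\ZZ$. Take $B$ to be the quotient of the ring $A$ of Notation~\ref{notation} by the monomials whose support is not a face of $\Delta$. The remaining monomials form a $\ZZ$-basis for $B$ that is permuted by taking $p$-th powers, so $B/pB$ is perfect. Those with integer exponents span $S$, and the others span a complementary $S$-submodule. Hence $\beta$ and $F$ commute on $H^\bullet_\fraka(S/pS)$ for every prime $p$ and every ideal $\fraka$, monomial or not. When $\Delta$ is the full simplex, $S$ is the polynomial ring.
\end{example}

\begin{example}
\label{example:hypersurface}
Let $S=\ZZ[u,v,w,x,y,z]/(ux+vy+wz)$ and $\fraka=(x,y,z)$, as in \cite{Si}. The cochain $(u/yz,-v/xz,w/xy)$ is a \v Cech cocycle over $S$, so its class $\xi\in H^2_\fraka(S/pS)$ satisfies $\beta(\xi)=0$. Singh and Walther \cite[Example~4.2]{SW} show that $\beta F(\xi)\neq0$ for every prime $p$. Thus no extension $B$ as above exists, and the passage from $\beta(\xi)=0$ to $\beta F^e(\xi)=0$ in the proof of Theorem~\ref{thm:main} fails for this hypersurface.
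\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
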